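\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}\def\cL{{\mathcal L}}\def\cS{{\mathcal S}}
\def\K{{\mathbb K}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}\def\E{{\mathbb E}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fm{{\mathfrak m}}
\def\balpha{\bm{\alpha}}\def\bgamma{\bm{\gamma}}
\def\btheta{\bm{\vartheta}}\def\brho{\bm{\rho}}
\def\va{\mathbf a}\def\vu{\mathbf u}\def\vw{\mathbf w}
\def\vx{\mathbf x}\def\vz{\mathbf z}
\def\eps{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\disc}{\operatorname{disc}}

\title[The solvability threshold for $\cS$-unit equations]
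{The solvability threshold for $\cS$-unit equations and zeros of
linear recurrences of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many terms a typical linear equation needs in order to
be solvable in a given multiplicative group of rank $r$ in a number
field of degree $d$. For coefficients of size $H$ there is a sharp
threshold at $(d/r)\log H/\log\log H$ terms. Below it almost no equation
is solvable, and above it almost all equations satisfying one necessary
congruence are solvable. We also bound the total number of zeros of the
sequences satisfying any given simple non-degenerate recurrence, with
polynomial dependence on its order. In particular, random initial values
of polynomial size almost never produce a zero.
\end{abstract}

\maketitle

\section{Motivation and set-up}

Let $\K$ be a number field of degree $d$, let $\omega_1,\ldots,\omega_d$
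be a basis of its ring of integers $\Z_\K$, and let
$\Gamma\subseteq\K^*$ be a finitely generated group of rank $r\ge1$. For
an integer $H\ge2$ put
\[
\cA(H)=\{u_1\omega_1+\ldots+u_d\omega_d:~u_i\in\Z,\ |u_i|\le H\}.
\]
Following Ostafe, Pomerance and Shparlinski~\cite{OPS}, we write
$Z_k(\Gamma,H)$ for the number of $\balpha\in\cA(H)^k$ for which the
$\cS$-unit equation
\begin{equation}\label{eq:unit}
\alpha_1\vartheta_1+\ldots+\alpha_k\vartheta_k=0,\qquad
\vartheta_1,\ldots,\vartheta_k\in\Gamma,
\end{equation}
is solvable.

Next, given
\begin{equation}\label{eq:f}
f(X)=X^k-c_{k-1}X^{k-1}-\ldots-c_0\in\Z[X],\qquad c_0\ne0,\quad k\ge2,
\end{equation}
and an integer $U\ge1$, let $\cL_f(U)$ be the set of linear recurrence
sequences $\vu=(u(n))_{n\ge1}$ with characteristic polynomial $f$ whose
initial values $u(1),\ldots,u(k)$ are integers in $[-U,U]$, not all
zero. Let $Z_f(U)$ count the sequences in $\cL_f(U)$ which have a zero.
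We also consider the total number of zeros,
\[
T_f(U)=\#\{(\vu,n):~\vu\in\cL_f(U),\ n\ge1,\ u(n)=0\}\ge Z_f(U).
\]
We call $f$ \emph{non-degenerate} if no quotient of two distinct roots
of $f$ is a root of unity.

It is shown in~\cite{OPS} that, for fixed $k$ and fixed separable $f$,
\[
Z_k(\Gamma,H)\le H^{dk-1+o(1)}\qquad\text{and}\qquad
Z_f(U)\le U^{k-1+o(1)}.
\]
So solutions are rare once $H$ or $U$ is large in terms of the other
data. Our aim is to find where this rarity begins. The modular method
of~\cite{OPS} does not reach that point. For~\eqref{eq:unit} it loses a
factor $\lambda(n)^{rk}$, where $\lambda$ is the Carmichael function and
$n$ is about $H$. By the lower bound for $\lambda(n)$ in~\cite{EPS},
nothing remains once $k$ exceeds a constant multiple of
$\log H/(\log\log H\,\log\log\log H)$. For recurrences it uses primes
which split $f$ completely, and their density is typically $1/k!$.

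The dependence on the order $k$ is a central difficulty in the study of
zeros of recurrences. For separable non-degenerate $f$, the bound of
Amoroso and Viada~\cite{AV} on the number of zeros of one sequence is
$\exp(O(k^5\log k))$, and no bound polynomial in $k$ is known. The
decidability of the existence of a zero has recently been announced,
see~\cite{Bac,JH}, but for unbounded order this problem is
NP-hard~\cite{BP}. We also mention the work of Shirandami~\cite{Shi},
which counts sequences of bounded height with a zero beyond a given
index. Here we obtain polynomial dependence on $k$ for every such $f$,
on average over the initial values.

Our arguments rest on the following observation. The Subspace Theorem
places the large solutions of an equation in a number of proper
subspaces, and in the usual induction on the dimension these numbers are
multiplied together. When we count coefficients, however, each lost
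dimension also saves a factor $\#\cA(H)$ or $2U+1$. So only the number
of subspaces in a \emph{single} step matters. For recurrences this
number has to be polynomial in $k$, whereas the bound of Evertse and
Ferretti~\cite{EF} is exponential. We prove what is needed in
Lemma~\ref{lem:cover}.

\section{Main results}

We start with a bound which holds for all $k$ and $H$.

\begin{thm}\label{thm:upper}
There is a constant $C$, depending only on $\K$, its integral basis and
$\Gamma$, such that for all $k\ge2$ and $H\ge2$,
\[
Z_k(\Gamma,H)\le(C\log H)^{rk}\,(2H+1)^{d(k-1)}.
\]
\end{thm}

This bound becomes trivial at the right place. To make this precise,
define the non-zero ideal
\[
\fm=\Z_\K\cap\sum_{\gamma\in\Gamma}(\gamma-1)\Z_\K .
\]
If~\eqref{eq:unit} is solvable, then
\begin{equation}\label{eq:cong}
\alpha_1+\ldots+\alpha_k=\sum_{i=1}^k\alpha_i(1-\vartheta_i)\in\fm .
\end{equation}
For example, over $\Q$ we have $\fm=\Z$ for $\Gamma=\langle2\rangle$ and
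$\fm=2\Z$ for $\Gamma=\langle3,5\rangle$.

\begin{thm}\label{thm:threshold}
Fix $\kappa>0$ and let $k=(\kappa+o(1))\log H/\log\log H$ as
$H\to\infty$. Then
\[
\frac{Z_k(\Gamma,H)}{(2H+1)^{dk}}=
\begin{cases}
H^{r\kappa-d+o(1)},&\text{if }\kappa\le d/r,\\
1/\Nm\fm+o(1),&\text{if }\kappa>d/r.
\end{cases}
\]
In particular, for $\kappa>d/r$ almost all equations~\eqref{eq:unit}
which satisfy~\eqref{eq:cong} are solvable.
\end{thm}

\begin{rem}
The excluded case $\K=\Q$, $\Gamma=\{\pm1\}$ is the integer partitioning
problem. Its threshold $k\sim\log H/\log2$ was established by Borgs,
Chayes and Pittel~\cite{BCP}. There an equation has only finitely many
candidate solutions. For $r\ge1$ it has infinitely many, and the main
task is to control the large ones.
\end{rem}

For recurrences we measure the size of~\eqref{eq:f} by
\[
L=k+\log\max\{|c_0|,\ldots,|c_{k-1}|\}.
\]

\begin{thm}\label{thm:lrs}
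There are absolute constants $C_0$ and $C$ such that for every separable
non-degenerate $f$ as in~\eqref{eq:f} and every $U\ge1$,
\[
Z_f(U)\le CL^{63}(2U+1)^{k-1}.
\]
If $U\ge C_0L^{63}$, then moreover
\[
T_f(U)\le CL^5(2U+1)^{k-1},
\]
and at most $CL^{67}(2U+1)^{k-2}\log U$ of the pairs $(\vu,n)$ counted
by $T_f(U)$ have $n>CL^7\log U$.
\end{thm}

\begin{rem}
Zeros among the initial values give $Z_f(U)\ge(2U+1)^k-(2U)^k-1$. So a
power of $k$ is necessary, and almost all sequences have a zero when
$U=o(k)$. We have not optimised the exponents. The theorem does not give
a polynomial bound for the zeros of each individual sequence.
\end{rem}

\begin{rem}
The first $CL^7\log U$ terms of $\vu$ can be computed in polynomial
time. For $U\ge C_0L^{63}$ this finds all zeros, except for a proportion
$O(L^{67}U^{-1}\log U)$ of those sequences which have a zero.
\end{rem}

\section{Covering by polynomially many subspaces}

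In this section $\K$ is any number field and all implied constants are
absolute. For a place $v$ of $\K$, let $|\cdot|_v$ extend the usual real
or $p$-adic absolute value, and let $\mu_v=[\K_v:\Q_v]/[\K:\Q]$. For a
non-zero vector $\vx$ put
\[
\|\vx\|_v=\max_i|x_i|_v,\qquad h(\vx)=\sum_v\mu_v\log\|\vx\|_v .
\]
The height $h(\beta)$ of a number is that of $(1,\beta)$, and the height
of a polynomial is that of its vector of coefficients.

A subspace $V\subseteq\K^k$ of dimension $e$ has Pl\"ucker coordinates
$P_B$, indexed by the $e$-element sets $B\subseteq\{1,\ldots,k\}$. We
write $h(V)$ for the height of $(P_B)$ and $\cB(V)=\{B:~P_B\ne0\}$. Thus
$B\in\cB(V)$ exactly when the coordinate functions $y_i$, $i\in B$, form
a system of coordinates on $V$. Recall that $h(V^\perp)=h(V)$. Put
\[
\Delta=1+\log k+\frac{\log|\disc\K|}{[\K:\Q]} .
\]
Every basis $\vz_1,\ldots,\vz_e$ of $V$ satisfies
\begin{equation}\label{eq:Had}
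h(V)\le h(\vz_1)+\ldots+h(\vz_e)+e\log k,
\end{equation}
and by the theorem of Bombieri and Vaaler~\cite{BV} some basis satisfies
\begin{equation}\label{eq:BV}
h(\vz_1)+\ldots+h(\vz_e)\le h(V)+e\Delta .
\end{equation}

We multiply vectors coordinatewise. For $\btheta\in(\K^*)^k$ the space
$\btheta V$ has Pl\"ucker coordinates $\btheta^BP_B$, where
$\btheta^B=\prod_{i\in B}\vartheta_i$. Hence
\begin{equation}\label{eq:Lip}
|h(\btheta V)-h(V)|\le h(\vartheta_1)+\ldots+h(\vartheta_k)
\end{equation}
and
\begin{equation}\label{eq:move}
h(\btheta^B/\btheta^{B'})\le h(V)+h(\btheta^{-1}V),\qquad B,B'\in\cB(V).
\end{equation}

We use Roth's lemma in the following form, which is a special case of a
result of Evertse~\cite[Theorem~3]{Ev}.

\begin{lem}\label{lem:Roth}
Let $m\ge2$ and let $q_1,\ldots,q_m$ be positive integers with
$q_j\ge2m^3q_{j+1}$ for $j<m$. Let $G\in\K[Y_1,\ldots,Y_m]$ be non-zero,
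of degree at most $q_j$ in $Y_j$. Suppose that
$\theta_1,\ldots,\theta_m\in\K$ satisfy
\[
q_jh(\theta_j)>(3m^3)^m\bigl(h(G)+2(q_1+\ldots+q_m)\bigr),
\qquad j=1,\ldots,m.
\]
Then the Taylor expansion of $G$ at $(\theta_1,\ldots,\theta_m)$
contains a monomial $\prod_j(Y_j-\theta_j)^{i_j}$ with
$\sum_ji_j/q_j<1$.
\end{lem}

The next lemma is a version of the parametric Subspace Theorem. The gap
principle, the successive minima and the auxiliary polynomial in its
proof follow the method of Roth and Schmidt as developed
in~\cite{EF,FW}. The difference is that we use no exterior powers, which
are the source of the exponential loss in~\cite{EF}. Instead we reach
Roth's lemma through an initial form of the auxiliary polynomial.

\begin{lem}\label{lem:cover}
Let $W\subseteq\K^k$ be a subspace, let $R\ge k$ and $\eta>0$, and let
$\bgamma\in(\K^*)^k$ satisfy $h(\gamma_i)\le\eta$ for all $i$. Then the
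non-zero $\vx\in W$ for which there is an integer $n$ with
\begin{equation}\label{eq:hyp}
h(\bgamma^{-n}W)\ge\max\left\{\frac{|n|\eta+h(W)}R,\
4k\,h(\bgamma^{-n}\vx),\ 2k\Delta\right\}
\end{equation}
lie in a union of $O(R^{15})$ proper subspaces of $W$.
\end{lem}

\begin{proof}
We may assume that $R$ is larger than a suitable absolute constant.
Replacing $\bgamma$ by $\bgamma^{-1}$ if necessary, it is enough to
consider pairs $(\vx,n)$ satisfying~\eqref{eq:hyp} with $n\ge0$. Write
\[
e=\dim W,\qquad\phi(n)=h(\bgamma^{-n}W),\qquad t=n\eta,\qquad
E=h(W)+\Delta .
\]

\smallskip\noindent\emph{Step 1. A gap principle.}
We claim that, for any $T>0$, the pairs with $T\le t+h(W)<2T$ are
covered by $O(R^3)$ proper subspaces. Divide them into $O(R^3)$ classes
in which $t$ varies by at most $T/(8k^2R)$. In a given class choose
$n_0$ with $\phi(n_0)$ maximal. Since $\phi(n_0)\ge T/R$, we see
from~\eqref{eq:Lip} and~\eqref{eq:hyp} that each $\vx$ in this class has
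\[
h(\bgamma^{-n_0}\vx)\le\frac{\phi(n_0)}{4k}+\frac T{8kR}
\le\frac{3\phi(n_0)}{8k}.
\]
If these vectors spanned $W$, then~\eqref{eq:Had} would give
$\phi(n_0)\le\frac85k\log k$, contrary to~\eqref{eq:hyp}. This proves
the claim.

We have $2k\Delta\le\phi(n)\le kt+h(W)$, so that $t+h(W)\ge E/2$. Hence
$O(R^{15})$ subspaces cover all pairs except those with
\begin{equation}\label{eq:large}
t\ge E\exp(R^{12}).
\end{equation}
We assume~\eqref{eq:large} from now on. Then $t/R\le\phi(n)\le2kt$.

\smallskip\noindent\emph{Step 2. Successive minima.}
For a given $n$ choose $\vz_1,\ldots,\vz_e\in W$ in turn, each outside
the span of the previous ones, with $\lambda_a=h(\bgamma^{-n}\vz_a)$ as
small as possible. By~\eqref{eq:Had} and~\eqref{eq:BV},
\begin{equation}\label{eq:Mink}
|\lambda_1+\ldots+\lambda_e-\phi(n)|\le k\Delta,
\end{equation}
and the analogous inequality holds for each subspace of $W$. Thus
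\[
\lambda_1\le\frac{\phi(n)}{4k}\qquad\text{and}\qquad
\frac{3\phi(n)}{4k}\le\lambda_e\le3kt .
\]
Put $\delta=1/(8R^3)$. Between $\phi(n)/4k$ and $3\phi(n)/4k$ there is
an open interval of length $4\delta t$ containing no $\lambda_a$. So we
can choose an index $p<e$ and an integer multiple $\sigma\in(0,2)$ of
$\delta$, depending only on $n$, such that
\begin{equation}\label{eq:gap}
\max\{\lambda_p,\phi(n)/4k\}\le(\sigma-\delta)t,\qquad
\lambda_{p+1}\ge(\sigma+\delta)t .
\end{equation}
The proper subspace $V_n=\langle\vz_1,\ldots,\vz_p\rangle$ then contains
every $\vx$ paired with $n$. We call $n$ \emph{low} if
$h(V_n)\le2^{-k-3}\delta t$, and \emph{high} otherwise.

\smallskip\noindent\emph{Step 3. Low values of $n$.}
For a non-zero subspace $V\subseteq W$ define $s(V)\in[0,k]$ by
\[
s(V)\eta=\sum_v\mu_v\max_{B\in\cB(V)}\log|\bgamma^B|_v^{-1}.
\]
The vector $(P_B^{-1})_{B\in\cB(V)}$ has height at most $2^kh(V)$, and
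so
\begin{equation}\label{eq:slope}
|h(\bgamma^{-n}V)-s(V)t|\le2^kh(V).
\end{equation}
Suppose that $V\ne V_n$. The $a$-th minimum of $V$ is at least
$\lambda_a$, and if $\dim V=p$, then its last minimum is at least
$\lambda_{p+1}$. Therefore~\eqref{eq:Mink} and~\eqref{eq:gap} give
\[
h(\bgamma^{-n}V)-\sigma t\dim V\ge
h(\bgamma^{-n}V_n)-\sigma t\dim V_n+\delta t-2k\Delta .
\]
Now let $n'<n$ be low, with the same $\sigma$ and with
$V_{n'}\ne V_n$. Taking $V=V_{n'}$ and using~\eqref{eq:slope} for both
spaces, we obtain
\[
s(V_{n'})-\sigma\dim V_{n'}\ge s(V_n)-\sigma\dim V_n+\delta/2 .
\]
These quantities lie in $[-2k,k]$. Hence the low values of $n$ give only
$O(k\delta^{-2})=O(R^7)$ distinct spaces $V_n$.

\smallskip
It remains to treat the high values. Put
\[
\eps=\frac{\delta}{12R^2},\qquad m=\lceil4R\eps^{-2}\rceil=O(R^{11}).
\]
We show that there are no high $n_1,\ldots,n_m$ with
$n_{j+1}\ge2m^3n_j$ for all $j<m$. The high values then lie in fewer
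than $m$ intervals $[n,2m^3n)$, and Step~1 covers them by
$O(R^3m\log m)=O(R^{15})$ subspaces, as required. So suppose that such
$n_1,\ldots,n_m$ exist. We attach the index $j$ to the data of Step~2
belonging to $n_j$.

\smallskip\noindent\emph{Step 4. A choice of coordinates.}
Fix $B_0\in\cB(W)$, and omit the index $j$ during this step. There are
linear forms $X_1,\ldots,X_e$ in the $y_i$, $i\in B_0$, with integer
coefficients in $[0,2^k]$, such that
\begin{equation}\label{eq:generic}
\det\bigl(X_a(\vz_b)\bigr)_{a\in I,\ b\le\#I}\ne0
\qquad\text{for all }\emptyset\ne I\subseteq\{1,\ldots,e\}.
\end{equation}
Indeed, the product of these determinants is a non-zero polynomial in
the coefficients, of degree at most $2^k$ in each of them.

The space $V_n$ has a basis $\vw_1,\ldots,\vw_p$ for which
$(X_a(\vw_b))_{a,b\le p}$ is the identity matrix. By Cramer's rule,
\[
h(\vw_b)\le\sum_{a>p}h(X_a(\vw_b))+h(W)+O(k^2).
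\]
As $n$ is high, \eqref{eq:Had} and~\eqref{eq:large} show that some
$X_a(\vw_b)$ with $b\le p<a$ has height at least $t\exp(-2R)$. We may
permute $X_1,\ldots,X_p$, and also $X_{p+1},\ldots,X_e$, without
affecting~\eqref{eq:generic}. So we can assume that
\begin{equation}\label{eq:theta}
h(\theta)\ge t\exp(-2R),\qquad\text{where }\theta=X_{p+1}(\vw_p).
\end{equation}

By~\eqref{eq:generic} there are unique vectors
$\vz_b'\in\langle\vz_1,\ldots,\vz_b\rangle$ with $X_a(\vz_b')=0$ for
$a<b$ and $X_b(\vz_b')=1$. In particular $\vz_p'=\vw_p$. If
$Z_1,\ldots,Z_e$ are the coordinates on $W$ with respect to the basis
$\vz_1',\ldots,\vz_e'$, then
\begin{equation}\label{eq:triang}
X_a=Z_a+\sum_{b<a}\beta_{a,b}Z_b,\qquad\beta_{p+1,p}=\theta .
\end{equation}

Finally, put $\lambda_{p+1}'=\lambda_p$ and $\lambda_a'=\lambda_a$ for
$a\ne p+1$. By~\eqref{eq:large}--\eqref{eq:slope},
\begin{equation}\label{eq:mod}
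\lambda_1'+\ldots+\lambda_e'\le(s(W)-\delta)t .
\end{equation}

\smallskip\noindent\emph{Step 5. The auxiliary polynomial.}
Let $N$ be a common multiple of $n_1,\ldots,n_m$, and put
\[
q_j=N/n_j,\quad q=q_1+\ldots+q_m,\quad Q=N\eta=q_jt_j,\quad\xi=2^kEq .
\]
Since $q\le2q_1$, we have by~\eqref{eq:large}
\begin{equation}\label{eq:xi}
\xi\le2^{k+1}Q\exp(-R^{12}).
\end{equation}
The polynomials on $W^m$ which are homogeneous of degree $q_j$ on the
$j$-th factor form a space of dimension $M\le k^q$. We look for such a
polynomial $F\ne0$ with two properties.
\begin{itemize}
\item[(i)] For each $B\in\cB(W)$, when $F$ is written in the coordinates
$y_{j,i}$, $i\in B$, each of its monomials $\prod y_{j,i}^{l_{j,i}}$
satisfies
\[
\Bigl|\sum_{j=1}^m\frac{l_{j,i}}{q_j}-\frac me\Bigr|\le\eps m
\qquad\text{for all }i\in B .
\]
\item[(ii)] When $F$ is written in the coordinates $X_{j,a}$, each of
its monomials $\prod X_{j,a}^{l_{j,a}}$ satisfies
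\[
\sum_{j,a}\lambda_{j,a}'l_{j,a}\le
mQ\Bigl(\frac{s(W)-\delta}e+3k\eps\Bigr).
\]
\end{itemize}
In a uniformly random monomial the $m$ blocks of exponents are
independent. Each $l_{j,i}/q_j$ lies in $[0,1]$ and has mean $1/e$. Each
sum $\sum_a\lambda_{j,a}'l_{j,a}$ lies in $[0,3kQ]$ and,
by~\eqref{eq:mod}, has mean at most $Q(s(W)-\delta)/e$. Hence, by
Hoeffding's inequality~\cite{Hoe}, the number of linear conditions
imposed by (i) and (ii) is at most
\[
(k2^{k+1}+1)\exp(-2\eps^2m)M\le M/2 .
\]

We take as unknowns the coefficients of $F$ in the $X_{j,a}$, and $h(F)$
and $\|F\|_v$ refer to these. Let $C_v$ be the maximum of
$|P_{B'}/P_B|_v$ over $B,B'\in\cB(W)$, multiplied by $k^22^k$ if $v$ is
archimedean. Then $\sum_v\mu_v\log C_v=O(2^kE)$. If a monomial in the
$X_{j,a}$ is rewritten in the $y_{j,i}$, $i\in B$, then its coefficients
are bounded at $v$ by $C_v^q$. For archimedean $v$ the same bound holds
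for the sum of their absolute values. So each of our conditions has
height $O(\xi)$. Apply~\eqref{eq:Had} to the span of the conditions in
$\K^M$, and~\eqref{eq:BV} to its orthogonal complement, whose dimension
is at least $M/2$. This gives a solution $F\ne0$ with $h(F)=O(\xi)$.

Now write $F$ in the coordinates with respect to the bases
$\vz_{j,1},\ldots,\vz_{j,e}$. Let $c\ne0$ be the coefficient of a
monomial with exponents $l_{j,a}$. For each place $v$ choose
$B_v\in\cB(W)$ with $|\bgamma^{B_v}|_v$ minimal, and compute $c$ from
the expression of $F$ in the $y_{j,i}$, $i\in B_v$. Since
\[
|y_i(\vz_{j,a})|_v\le|\gamma_i|_v^{n_j}\,\|\bgamma^{-n_j}\vz_{j,a}\|_v
\]
and $n_j=N/q_j$, property (i) gives
\begin{align*}
\log|c|_v\le{}&\sum_{j,a}l_{j,a}\log\|\bgamma^{-n_j}\vz_{j,a}\|_v
+\frac{mN}e\log|\bgamma^{B_v}|_v\\
&+\eps mN\sum_{i=1}^k\bigl|\log|\gamma_i|_v\bigr|
+\log\|F\|_v+q\log C_v,
\end{align*}
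with an additional term $2q\log k$ if $v$ is archimedean. We sum over
$v$ with weights $\mu_v$. The product formula and~\eqref{eq:xi} yield
\begin{equation}\label{eq:heavy}
\sum_{j,a}\lambda_{j,a}l_{j,a}\ge
mQ\Bigl(\frac{s(W)}e-2k\eps\Bigr)-O(\xi)\ge
mQ\Bigl(\frac{s(W)}e-3k\eps\Bigr).
\end{equation}
The coordinate corresponding to $\vz_{j,a}$ is a linear combination of
the $Z_{j,b}$ with $b\ge a$, and for these
$\lambda_{j,b}\ge\lambda_{j,a}$. Therefore~\eqref{eq:heavy} also holds
for each monomial of $F$ in the coordinates $Z_{j,a}$.

\smallskip\noindent\emph{Step 6. An initial form.}
Give $X_{j,a}$ and $Z_{j,a}$ the weight $a$ if $a\le p_j$ and the weight
$a-1$ if $a>p_j$. By~\eqref{eq:triang}, the part of highest weight of
$Z_{j,a}$, as a form in the $X$-variables, is $X_{j,a}$ for
$a\ne p_j+1$. For $a=p_j+1$ it is $X_{j,p_j+1}-\theta_jX_{j,p_j}$. These
forms are linearly independent. Hence the part $F^*$ of highest weight
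of $F$ in the $X$-variables is obtained by substituting them into the
part of highest weight of $F$ in the $Z$-variables.

View $F^*$ as a polynomial in the $X_{j,a}$ with $a\ne p_j,p_j+1$, and
take one of its non-zero coefficients. This coefficient is homogeneous
in each pair $X_{j,p_j},X_{j,p_j+1}$. Setting $X_{j,p_j}=1$ and
$X_{j,p_j+1}=Y_j$, we obtain a polynomial $G\ne0$ of degree at most
$q_j$ in $Y_j$, with $h(G)\le h(F)=O(\xi)$.

Since $\lambda'_{j,p_j}=\lambda'_{j,p_j+1}$, the left-hand side in (ii)
has the same value $w$ for all monomials of $F$ contributing to $G$. A
monomial $\prod_j(Y_j-\theta_j)^{i_j}$ in the Taylor expansion of $G$
comes from a monomial of $F$ in the $Z$-variables for which the
left-hand side of~\eqref{eq:heavy} equals
$w+\sum_ji_j(\lambda_{j,p_j+1}-\lambda_{j,p_j})$. We compare (ii)
with~\eqref{eq:heavy} and recall that $\lambda_{j,p_j+1}\le3kQ/q_j$.
This gives
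\[
3kQ\sum_{j=1}^m\frac{i_j}{q_j}\ge mQ\Bigl(\frac\delta e-6k\eps\Bigr)
\ge6k\eps mQ .
\]
Thus every such monomial has $\sum_ji_j/q_j\ge2\eps m\ge1$.

On the other hand, $q_jh(\theta_j)\ge Q\exp(-2R)$ by~\eqref{eq:theta},
while by~\eqref{eq:xi}
\[
(3m^3)^m(h(G)+2q)\le Q\exp\bigl(O(R^{11}\log R)-R^{12}\bigr).
\]
This contradicts Lemma~\ref{lem:Roth}, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

In this section and the next, constants may depend on $\K$, its integral
basis and $\Gamma$, but not on the number of variables. Fix a basis
$g_1,\ldots,g_r$ of $\Gamma$ modulo torsion. For $\btheta\in\Gamma^j$
let $\|\btheta\|$ be the largest absolute value of an exponent of
$g_1,\ldots,g_r$ in its coordinates. For $N\ge1$ there are $O(N)^{rj}$
vectors with $\|\btheta\|\le N$.

Put $A=\#\cA(H)=(2H+1)^d$ and $\ell=\log A$, so that $\ell\ll\log H$.
The elements of $\Gamma$ are units outside a fixed finite set of places.
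Hence there is a constant $b_1$ with
\begin{equation}\label{eq:b1}
h(\rho_i)\le b_1\|\brho\|,\qquad h(\balpha\brho)\le b_1(\ell+\|\brho\|)
\end{equation}
for all $\brho\in\Gamma^j$ and all non-zero $\balpha\in\cA(H)^j$.

Let $C\ge3$ be a large constant. It is enough to prove that
$Z_k(\Gamma,H)\le(C\ell)^{rk}A^{k-1}$, which is trivial unless
\begin{equation}\label{eq:range}
(C\ell)^{rk}\le A .
\end{equation}
So we assume~\eqref{eq:range}. Then $k\le\ell$ and $k\log k\le\ell$.

For a subspace $W\subseteq\K^j$ of dimension $e$, let $Z(W)$ count the
$\balpha\in\cA(H)^j$ such that $\balpha\btheta\in W$ for some
$\btheta\in\Gamma^j$. We show by induction on $j+e$ that
\begin{equation}\label{eq:ind}
Z(W)\le(C\ell)^{rj}A^e\qquad\text{for }j\le k .
\end{equation}
The theorem is the case of the hyperplane $y_1+\ldots+y_k=0$.

The cases $e=0$ and $e=j$ are trivial. If $W$ is the direct sum of its
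projections onto two complementary non-empty sets of coordinates, then
both sides of~\eqref{eq:ind} factor and the induction hypothesis
applies. Otherwise, writing $\rk I$ for the dimension of the projection
of $W$ onto the coordinates in $I$, we have
\begin{equation}\label{eq:conn}
\rk I+\rk I^c\ge e+1\qquad
\text{for }\emptyset\ne I\subsetneq\{1,\ldots,j\}.
\end{equation}

Since $Z(\btheta W)=Z(W)$, we may assume that $W$ has the least height
in its orbit under $\Gamma^j$. In the definition of $Z(W)$ we may also
require $\vartheta_1=1$. We claim that then, for some constant $b_2>0$,
\begin{equation}\label{eq:grow}
h(\btheta^{-1}W)\ge\max\{h(W),\,b_2\|\btheta\|\}.
\end{equation}
Indeed, there is a place $v$ such that the numbers
$w_i=\log|\vartheta_i|_v$ satisfy $\max w_i-\min w_i\gg\|\btheta\|$.
Choose $B,B'\in\cB(W)$ greedily, in decreasing and in increasing order
of $w_i$, respectively. For $\min w_i\le x<\max w_i$ and
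$I=\{i:~w_i>x\}$ we have, by~\eqref{eq:conn},
\[
\#(B\cap I)-\#(B'\cap I)=\rk I-(e-\rk I^c)\ge1 .
\]
Integration over $x$ gives
$\log|\btheta^B/\btheta^{B'}|_v\gg\|\btheta\|$. Now~\eqref{eq:grow}
follows from~\eqref{eq:move} and the minimality of $h(W)$.

Let $b$ be a large constant, chosen independently of $C$. We distinguish
three ranges for $\|\btheta\|$.

\smallskip\noindent\emph{Small solutions: $\|\btheta\|\le b\ell$.}
A subspace of dimension $e$ has at most $A^e$ points in $\cA(H)^j$.
Hence this range contributes at most $O(\ell)^{rj}A^e$ to $Z(W)$. It
includes the vector $\balpha=\mathbf 0$.

\smallskip\noindent\emph{Medium solutions:
$b\ell<\|\btheta\|\le bj\ell$.}
We claim that $V=\btheta^{-1}W$ has at most $A^{e-1}$ points in
$\cA(H)^j$. This is clear unless these points span $V$. If they do, then
the lattice $V\cap\Z_\K^j\subseteq\Z^{dj}$, which has rank $de$,
contains $de$ independent vectors of length $O(jH)$. So its covering
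radius is $O(j^2H)$. Its covolume is $\exp(dh(V)+O(j))$,
see~\cite[Theorem~1]{Sch}. By~\eqref{eq:grow} the number of points is
therefore at most
\[
O(j^2H)^{de}\exp(O(j)-dh(V))\le A^e\exp(O(\ell)-b_2b\ell)\le A^{e-1},
\]
provided that $b$ is large. Since $j^{rj}\le A$ by~\eqref{eq:range},
this range contributes at most
$O(j\ell)^{rj}A^{e-1}\le O(\ell)^{rj}A^e$.

\smallskip\noindent\emph{Large solutions: $\|\btheta\|>bj\ell$.}
Put $n=\lceil\|\btheta\|/bj\rceil>\ell$. Dividing the exponents by $n$
and rounding towards zero, we write $\btheta=\bgamma^n\brho$ with
\[
\gamma_1=1,\qquad bj/4\le\|\bgamma\|\le bj,\qquad\|\brho\|\le n .
\]
If $\vx=\balpha\btheta\in W$ is non-zero, then~\eqref{eq:b1}
and~\eqref{eq:grow} give
\[
h(\bgamma^{-n}\vx)\le2b_1n,\qquad
h(\bgamma^{-n}W)\ge\max\{h(W),\,b_2bjn/4\}.
\]
For large $b$, and since $n>j$, the condition~\eqref{eq:hyp} holds with
$j$ in place of $k$, with $\eta=b_1bj$ and with $R=O(j)$. There are
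$O(j)^{rj}$ choices of $\bgamma$. So Lemma~\ref{lem:cover} places all
these $\vx$ in $O(\ell)^{rj}$ proper subspaces of $W$. By the induction
hypothesis and~\eqref{eq:range}, each of them contributes at most
$(C\ell)^{rj}A^{e-1}\le A^e$.

\smallskip
Altogether $Z(W)\le O(\ell)^{rj}A^e$, with an implied constant which
does not depend on $C$. For large $C$ this is~\eqref{eq:ind}.

\section{Proof of Theorem~\ref{thm:threshold}}

The upper bounds follow from Theorem~\ref{thm:upper} and
from~\eqref{eq:cong}. For the lower bounds we use the second moment
method, as is usual for random equations (see~\cite{BCP,BLS}), with a
suitable probability measure on the candidate solutions.

Fix a small $\eps>0$. Implied constants do not depend on $\eps$, and $H$
is large in terms of $\eps$. Put
\[
N=\lfloor\log H/(\log\log H)^2\rfloor,
\]
so that $N=o(k)$ and $N^k=H^{\kappa+o(1)}$. Let
$\cG=\{\gamma\in\Gamma:~\|\gamma\|\le N\}$, and let $\cE$ consist of the
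$O(1)$ elements of $\cG$ whose exponents all lie in
$\{0,\pm1,\pm N\}$. Then $\cE$ generates $\Gamma$, and for each place
$v$ the maximum $M_v$ of $|\gamma|_v$ on $\cG$ is attained on $\cE$.
Define the fractional ideals
\[
\fa=\sum_{\gamma\in\cE}\gamma\Z_\K,\qquad
\fb=\sum_{\gamma\in\cE}(\gamma-1)\Z_\K .
\]
We have $\cG\subseteq\fa=\Z_\K+\fb$. If all elements of $\cE$ are
congruent to $1$ modulo a power of a prime ideal, then so are all
elements of $\Gamma$. Hence $\Z_\K\cap\fb=\fm$ and
\begin{equation}\label{eq:index}
[\fa:\fb]=\Nm\fm .
\end{equation}

Let $\vartheta$ be a random element which is uniform on $\cE$ with
probability $\eps$ and uniform on $\cG\setminus\cE$ otherwise. Let
$\btheta,\btheta'\in\cG^k$ consist of $2k$ independent copies of
$\vartheta$.

Write $\K_\R=\prod_{v\mid\infty}\K_v\cong\R^d$ and
$\iota(\beta)=(\beta/M_v)_{v\mid\infty}$ for $\beta\in\K$. Let $\tau$ be
uniformly distributed in
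$[-1,1]\omega_1+\ldots+[-1,1]\omega_d\subseteq\K_\R$. For
$\gamma,\gamma'\in\cG$ let $\Sigma(\gamma,\gamma')$ be the
cross-covariance matrix of $\tau\iota(\gamma)$ and $\tau\iota(\gamma')$.
It is bounded, and it is bilinear in $\iota(\gamma)$ and
$\iota(\gamma')$. Put
\[
\Sigma_1=\E\,\Sigma(\vartheta_1,\vartheta_1),\qquad
\Sigma_2=\E\,\Sigma(\vartheta_1,\vartheta_1').
\]
Each $M_v$ is attained on $\cE$, so all eigenvalues of $\Sigma_1$ are
$\gg\eps$. Summing a geometric progression, we see that the average of
$\iota$ over $\cG$ is $O(1/N)$. Hence $\E\,\iota(\vartheta)=O(\eps)$ and
$\Sigma_2=O(\eps^2)$.

We call $\btheta$ \emph{typical} if
\begin{itemize}
\item each element of $\cE$ occurs among its coordinates, and at most
$2\eps k$ coordinates lie in $\cE$;
\item $k^{-1}\sum_i\Sigma(\vartheta_i,\vartheta_i)$ is within $\eps^2$
of $\Sigma_1$.
\end{itemize}
We call a pair $(\btheta,\btheta')$ of typical vectors \emph{typical} if
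each element of $\cE^2$ occurs among the $(\vartheta_i,\vartheta_i')$
and $k^{-1}\sum_i\Sigma(\vartheta_i,\vartheta_i')$ is within $\eps^2$ of
$\Sigma_2$. By Hoeffding's inequality, all these conditions hold with
probability at least $1-\exp(-c_\eps k)$, for some $c_\eps>0$.

Now let $\balpha$ be uniformly distributed in $\cA(H)^k$, and put
\[
P=\frac{\operatorname{covol}\iota(\fa)}
{(2\pi kH^2)^{d/2}\sqrt{\det\Sigma_1}}=A^{-1}\exp(o(k)).
\]
We claim that, for typical vectors and typical pairs respectively,
\begin{equation}\label{eq:prob}
\begin{split}
\Pr\nolimits_{\balpha}(\balpha\cdot\btheta=0)&=(1+O(\eps))P,\\
\Pr\nolimits_{\balpha}(\balpha\cdot\btheta=\balpha\cdot\btheta'=0)
&\le(1+O(\eps))P^2\Nm\fm .
\end{split}
\end{equation}

Let $\Phi$ be the linear map sending $\balpha\in\Z_\K^k=\Z^{dk}$ to
$\iota(\balpha\cdot\btheta)$ in the first case, and to
$(\iota(\balpha\cdot\btheta),\iota(\balpha\cdot\btheta'))$ in the
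second. In the first case its image is $\iota(\fa)$. In the second, the
image corresponds to a $\Z_\K$-submodule of $\fa^2$ containing $\fb^2$
(the Cartesian square) and $(1,1)$. By~\eqref{eq:index} its index is at
most $\Nm\fm$.

By Cramer's rule, the lattice $\ker\Phi$ has covering radius at most
$k\exp(O(N))=H^{o(1)}$. The section of the cube $[-H,H]^{dk}$ by the
real span of this lattice contains the ball of radius $H$ about the
origin. So the number of lattice points in the section equals its volume
divided by the covolume of $\ker\Phi$, up to a factor
$(1+O(H^{-1/2}))^{dk}=1+o(1)$. Equivalently,
\[
\Pr\nolimits_{\balpha}(\Phi(\balpha)=0)=
(1+o(1))\,\psi(0)\operatorname{covol}\Phi(\Z^{dk}),
\]
where $\psi$ is the density of $\Phi(H\tau_1,\ldots,H\tau_k)$, for
independent copies $\tau_i$ of $\tau$.

The vector $k^{-1/2}\Phi(\tau_1,\ldots,\tau_k)$ is a normalised sum of
independent bounded centred vectors. Its covariance matrix is
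$\Sigma_1+O(\eps^2)$ in the first case and
$\operatorname{diag}(\Sigma_1,\Sigma_1)+O(\eps^2)$ in the second. Along
any sequence on which these matrices converge, the vector tends in law
to a non-degenerate Gaussian. Its density is log-concave, and
log-concave densities which converge in law to a continuous density
converge uniformly~\cite[Proposition~2]{CS}. So $\psi(0)$ is asymptotic
to the corresponding Gaussian value, uniformly in $\btheta$ and
$\btheta'$. Since the eigenvalues of $\Sigma_1$ are $\gg\eps$, this
proves~\eqref{eq:prob}.

Let $Y(\balpha)$ be the probability that $\btheta$ is typical and
$\balpha\cdot\btheta=0$. By~\eqref{eq:prob} we have
$\E Y=(1+O(\eps))P$. To bound $\E Y^2$, note that two non-proportional
vectors $\btheta,\btheta'$ are both orthogonal to $\balpha$ with
probability at most $A^{-2}$. For proportional vectors this probability
is at most $A^{-1}$. Each typical vector has probability at most
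$N^{-(1-2\eps)rk}$, and at most $\#\cG$ vectors of $\cG^k$ are
proportional to a given one. Therefore
\[
\E Y^2\le(1+O(\eps))P^2\Nm\fm+\exp(-c_\eps k)A^{-2}
+H^{-(1-2\eps)r\kappa+o(1)}A^{-1}.
\]
The middle term is $o(P^2)$. By the Cauchy--Schwarz inequality,
\[
\frac{Z_k(\Gamma,H)}{A^k}\ge\frac{(\E Y)^2}{\E Y^2}\ge
\frac{1+O(\eps)}{\Nm\fm+H^{d-(1-2\eps)r\kappa+o(1)}} .
\]
Since $\eps$ is arbitrary, both lower bounds follow.

\section{Proof of Theorem~\ref{thm:lrs}}

All implied constants in this section are absolute. Put $Q=2U+1$. If
$U<C_0L^{63}$, then the bound for $Z_f(U)$ follows from
$Z_f(U)\le Q^k$. So we assume that $U\ge C_0L^{63}$, with $C_0$ large.

Let $\K$ now be the splitting field of $f$, and let
$\bgamma=(\gamma_1,\ldots,\gamma_k)$ be the vector of roots of $f$.
These are algebraic integers of modulus at most $\exp(L)$, so
$h(\gamma_i)\le L$. The root discriminant of $\K$ is at most the product
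of those of the fields $\Q(\gamma_i)$, and hence at most $|\disc f|$.
Thus $\Delta\ll L^3$. The quotients $\gamma_i/\gamma_j$, $i\ne j$, have
degree at most $k^2$ and are not roots of unity, so Dobrowolski's
theorem~\cite{Dob} gives
\begin{equation}\label{eq:Dob}
h(\gamma_i/\gamma_j)\gg k^{-3}.
\end{equation}

Each $\vu\in\cL_f(U)$ can be written as
$u(n)=a_1\gamma_1^n+\ldots+a_k\gamma_k^n$. The vector $\va\in\K^k$ is
the image of the initial values under an invertible linear map, and
Cramer's rule shows that
\begin{equation}\label{eq:a}
h(\va)\le\log U+O(L^3).
\end{equation}
We have $u(n)=0$ exactly when $\va\bgamma^n$ lies in the hyperplane
$W_0$ given by $y_1+\ldots+y_k=0$. For a subspace $W\subseteq W_0$, let
$T(W)$ be the number of pairs $(\vu,n)\in\cL_f(U)\times\Z$ with
$\va\bgamma^n\in W$. Let $T_e$ be the supremum of $T(W)$ over
$\dim W\le e$, so that $T_0=0$.

Suppose that $\dim W=e\ge1$. Take $B\in\cB(W)$ and $i\in B$. The vector
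of $W$ with $y_i=1$ which vanishes on $B\setminus\{i\}$ lies in $W_0$,
so it has a non-zero coordinate $y_j$ with $j\notin B$. Exchanging $i$
for $j$ gives another member of $\cB(W)$. By~\eqref{eq:move}
and~\eqref{eq:Dob}, the function $\phi(n)=h(\bgamma^{-n}W)$ therefore
satisfies
\[
\phi(n)+\phi(n')\gg k^{-3}|n-n'|,\qquad n,n'\in\Z .
\]
In particular, $\phi$ attains its minimum at some $n_0$, and
$\phi(n)\gg k^{-3}|n-n_0|$.

We apply Lemma~\ref{lem:cover} to the space $\bgamma^{-n_0}W$, with
$\eta=L$ and $R=O(L^4)$. By~\eqref{eq:a}, there is an absolute constant
$C_1$ such that the vector $\va\bgamma^{n-n_0}$ and the integer $n-n_0$
satisfy~\eqref{eq:hyp} whenever $\va\bgamma^n\in W$ and
\begin{equation}\label{eq:far}
|n-n_0|>C_1L^7\log Q .
\end{equation}
So the corresponding vectors $\va\bgamma^n$ lie in $O(L^{60})$ proper
subspaces of $W$. For each of the remaining $n$ there are at most $Q^e$
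sequences $\vu$ with $\va\bgamma^n\in W$. Hence
\[
T_e\ll L^7Q^e\log Q+L^{60}T_{e-1}.
\]
Since $Q\ge C_0L^{63}$, induction gives $T_e\ll L^7Q^e\log Q$, uniformly
in $e$.

For $W=W_0$ we have $h(W_0)=0$, so we may take $n_0=0$. The number of
pairs $(\vu,n)$ with $u(n)=0$ which satisfy~\eqref{eq:far} is then
\begin{equation}\label{eq:late}
\ll L^{60}T_{k-2}\ll L^{67}Q^{k-2}\log Q .
\end{equation}
This is the last assertion of the theorem.

It remains to count the zeros with $1\le n\le C_1L^7\log Q$. For a given
$n$ there is a non-zero vector $\vw\in\Z^k$ such that
$u(n)=w_1u(1)+\ldots+w_ku(k)$ for all solutions of the recurrence.
Applying this to the solutions $(\gamma_i^n)_{n\ge1}$, we get
$h(\bgamma^n)\le h(\vw)+O(kL)$. So by~\eqref{eq:Dob}, for some absolute
$c>0$,
\[
h(\vw)\ge\max\{0,\,cnk^{-3}-O(kL)\}.
\]
Some quotient $w_j/w_i$ with $i\ne j$ and $w_i\ne0$ has height at least
$h(\vw)/k$. Once the other $k-2$ initial values are fixed, the equation
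$u(n)=0$ leaves at most $1+Q\exp(-h(\vw)/k)$ choices for
$(u(i),u(j))$. Summing over $n$ and adding~\eqref{eq:late}, we obtain
\[
T_f(U)\ll k^4LQ^{k-1}+L^{67}Q^{k-2}\log Q\ll L^5Q^{k-1}.
\]
As $Z_f(U)\le T_f(U)$, the theorem follows.

\begin{thebibliography}{99}

\bibitem{AV} F. Amoroso and E. Viada, `Small points on subvarieties of a
torus', \emph{Duke Math. J.} \textbf{150} (2009), 407--442.

\bibitem{Bac} F. Baccetti, `The Skolem problem in arbitrary order and
positivity for simple recurrences', preprint, 2026, arXiv:2612.33319.

\bibitem{BP} V. D. Blondel and N. Portier, `The presence of a zero in an
integer linear recurrent sequence is NP-hard to decide', \emph{Linear
Algebra Appl.} \textbf{351--352} (2002), 91--98.

\bibitem{BV} E. Bombieri and J. D. Vaaler, `On Siegel's lemma',
\emph{Invent. Math.} \textbf{73} (1983), 11--32.

\bibitem{BCP} C. Borgs, J. Chayes and B. Pittel, `Phase transition and
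finite-size scaling for the integer partitioning problem', \emph{Random
Structures Algorithms} \textbf{19} (2001), 247--288.

\bibitem{BLS} T. Browning, P. Le Boudec and W. Sawin, `The Hasse
principle for random Fano hypersurfaces', \emph{Ann. of Math.}
\textbf{197} (2023), 1115--1203.

\bibitem{CS} M. Cule and R. Samworth, `Theoretical properties of the
log-concave maximum likelihood estimator of a multidimensional density',
\emph{Electron. J. Stat.} \textbf{4} (2010), 254--270.

\bibitem{Dob} E. Dobrowolski, `On a question of Lehmer and the number of
irreducible factors of a polynomial', \emph{Acta Arith.} \textbf{34}
(1979), 391--401.

\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz, `Carmichael's
lambda function', \emph{Acta Arith.} \textbf{58} (1991), 363--385.

\bibitem{Ev} J.-H. Evertse, `An explicit version of Faltings' Product
Theorem and an improvement of Roth's lemma', \emph{Acta Arith.}
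\textbf{73} (1995), 215--248.

\bibitem{EF} J.-H. Evertse and R. G. Ferretti, `A further improvement of
the Quantitative Subspace Theorem', \emph{Ann. of Math.} \textbf{177}
(2013), 513--590.

\bibitem{FW} G. Faltings and G. W\"ustholz, `Diophantine approximations
on projective spaces', \emph{Invent. Math.} \textbf{116} (1994),
109--138.

\bibitem{Hoe} W. Hoeffding, `Probability inequalities for sums of
bounded random variables', \emph{J. Amer. Statist. Assoc.} \textbf{58}
(1963), 13--30.

\bibitem{JH} W. Jian and K. He, `Decidability of the Skolem problem for
integer linear recurrence sequences', preprint, 2026, arXiv:2612.20482.

\bibitem{OPS} A. Ostafe, C. Pomerance and I. E. Shparlinski, `Counting
solvable $\cS$-unit equations and linear recurrence sequences with
zeros', preprint, 2025, arXiv:2503.03985.

\bibitem{Sch} W. M. Schmidt, `On heights of algebraic subspaces and
diophantine approximations', \emph{Ann. of Math.} \textbf{85} (1967),
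430--472.

\bibitem{Shi} V. Shirandami, `Pseudo-effectivity in the
Skolem--Mahler--Lech theorem', preprint, 2026, arXiv:2609.32901.

\end{thebibliography}

\end{document}
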